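\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbf k}
\newcommand{\mc}{\mathcal}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\low}{\mathrm{low}}
\newcommand{\one}{\mathbf 1}

\title{Global solutions and scattering for the Camassa--Choi equations without spatial localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Camassa--Choi equations are the KP-II type versions of the Intermediate Long Wave and Benjamin--Ono equations on $\R^2$. We show that small data in a translation-invariant space give global solutions that scatter. The data need only $s>\frac34$ derivatives in $x$, none in $y$, and a mild condition at low frequency. All bounds are uniform in time and in the depth $h\in[1,\infty]$. The earlier global theorem of Harrop-Griffiths and Marzuola required spatial weights and four derivatives.
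\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of small real solutions $u(t,x,y)$ of
\begin{equation}\label{CC}
\left(u_t+\mc T_h^{-1}u_{xx}+h^{-1}u_x-uu_x\right)_x+u_{yy}=0,\qquad (x,y)\in\R^2,
\end{equation}
which Camassa and Choi \cite{CC} obtained as a model for weakly transverse internal waves. The parameter $h$ is the depth and $\mc T_h^{-1}$ is the multiplier $i\coth(h\xi)$. We allow $h=\infty$, in which case the equation reads
\begin{equation}\label{CCinf}
\left(u_t-|D_x|u_x-uu_x\right)_x+u_{yy}=0 .
\end{equation}

The $L^2$ norm is conserved, but the Hamiltonian is indefinite. The map $u\mapsto hu(h^2t,hx,h^{3/2}y)$ reduces any finite depth to depth $1$, so we lose nothing by assuming $h\in[1,\infty]$. The same scaling preserves \eqref{CCinf}. Writing $\|\phi\|_{H^{s,0}}=\|\la D_x\ra^s\phi\|_{L^2}$, its critical exponent is $s=\frac14$, so the conserved mass is supercritical. For every $h$ there is also the Galilean symmetry
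\begin{equation}\label{Gal}
u(t,x,y)\mapsto u(t,x+cy-c^2t,y-2ct).
\end{equation}

Replacing $|D_x|$ by $|D_x|^\alpha$ in \eqref{CCinf} gives the fractional KP-II family. For $\alpha=2$, Bourgain \cite{B} proved global well-posedness in $L^2$, Hadac--Herr--Koch \cite{HHK} proved small data scattering in $\dot H^{-1/2,0}$, and Chen \cite{Chen} has recently used integrability to prove scattering for large localized data. Hadac \cite{H} solved the Cauchy problem by iteration for $\alpha>\frac43$, and Herr--Schippa--Tzvetkov \cite{HST} obtained global solutions on the cylinder for $\alpha$ close to $2$. For $\alpha<\frac43$, Linares--Pilod--Saut \cite{LPS} showed that iteration fails in every anisotropic Sobolev space. They also constructed local solutions of \eqref{CC} for $u_0\in H^{s,0}$, $s>\frac74$, with $\partial_x^{-1}\partial_yu_0\in L^2$.

The only global result for \eqref{CC} on $\R^2$ that we know of is due to Harrop-Griffiths and Marzuola \cite{HM}. For $h\in\{1,\infty\}$ they assume
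\begin{equation}\label{HMdata}
\|u_0\|_{H^{4,0}}+\|y^2\partial_xu_0\|_{L^2}+\|(x\partial_x+y\partial_y)u_0\|_{L^2}\le\epsilon\ll1 ,
\end{equation}
and obtain a global solution with $\|u(t)\|_{H^{4,0}}\lesssim\epsilon\la t\ra^{C\epsilon}$, which decays pointwise and scatters in $L^2$. Our aim is to remove the weights, lower the regularity, and eliminate the growth in time.

We write \eqref{CC} as $\mc Lu=\frac12\partial_x(u^2)$, where $\mc L=\partial_t-i\omega(D)$ and, for $\K=(\xi,\eta)$,
\[
\omega(\K)=\varphi(\xi)-\xi^{-1}\eta^2,\qquad \varphi(\xi)=\xi^2\coth(h\xi)-h^{-1}\xi .
\]
When $h=\infty$ this means $\varphi(\xi)=\xi|\xi|$. The propagator is $S(t)=e^{it\omega(D)}$, and solutions are understood through Duhamel's formula. We call $c=\eta/\xi$ the \emph{slope} of $\K$. The symmetry \eqref{Gal} translates slopes.

Fix $0<\delta<\frac16$ and define
\[
\|\phi\|_{Y^s}=\|\phi\|_{H^{s,0}}+\|\phi\|_{\mc M},\qquad
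\|\phi\|_{\mc M}=\sup_{c_0\in\R}\left\||\xi|^{-\delta}\big(|\xi|+|\tfrac\eta\xi-c_0|\big)^{\delta-\frac12}\hat\phi\right\|_{L^2}.
\]
The second norm is a restriction only for $|\xi|\le1$, where it limits concentration near a single slope. Translations, Galilean shifts and $S(t)$ are all isometries of $Y^s$. A pair $(p,q)$ is \emph{admissible} if $\frac1p+\frac1q=\frac12$ and $2<p\le\infty$. Our main result treats finite and infinite depth together.

\begin{thm}\label{thm:main}
Let $\frac34<s<1$. There is $\epsilon_0=\epsilon_0(s,\delta)>0$ such that, for every $h\in[1,\infty]$ and every real $u_0$ with $\|u_0\|_{Y^s}\le\epsilon_0$, equation \eqref{CC} has a global solution $u\in C(\R;H^{s,0})$ with $u(0)=u_0$ and
\[
\|u\|_{L^p_tL^q_{x,y}}\lesssim_p\|u_0\|_{Y^s}\qquad\text{for all admissible }(p,q).
\]
Moreover, for every $\rho\ge s$ such that $u_0\in H^{\rho,0}$, the following hold with constants independent of $h$.
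\begin{enumerate}
\item[(i)] $\sup_{t\in\R}\|u(t)\|_{Y^\rho}\lesssim_\rho\|u_0\|_{Y^\rho}$.
\item[(ii)] There are $u_\pm\in Y^\rho$ with $\|u_\pm\|_{L^2}=\|u_0\|_{L^2}$ such that $S(-t)u(t)\to u_\pm$ in $H^{\rho,0}$ as $t\to\pm\infty$.
\item[(iii)] On such data the map $u_0\mapsto u$ is continuous from $Y^\rho$ to $L^\infty(\R;Y^\rho)$, and any two of these solutions satisfy $\sup_t\|u(t)-\tilde u(t)\|_{Y^0}\lesssim\|u_0-\tilde u_0\|_{Y^0}$.
\end{enumerate}
The solution is unique in the class \eqref{class} below.
\end{thm}

The space $Y^s$ contains the data \eqref{HMdata}, as well as several other familiar classes.

\begin{thm}\label{thm:loc}
Theorem~\ref{thm:main} applies whenever $\|u_0\|_{H^{s,0}}$ and any one of
\[
\|y^2\partial_xu_0\|_{L^2},\qquad \|u_0\|_{L^r}\ \ (1\le r<\tfrac32),\qquad \|u_0\|_{\dot H^{-1/2,0}}
\]
are sufficiently small. In particular, for small $\epsilon$ the solutions of \cite{HM} with data \eqref{HMdata} satisfy $\sup_t\|u(t)\|_{H^{4,0}}\lesssim\epsilon$ and scatter in $H^{4,0}$.
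\end{thm}

\begin{rem}
The decay and scattering rates of \cite{HM} rely on the weights and are not recovered here. Since $S(t)$ is an isometry of $Y^s$, even linear waves have no uniform decay rate for data in this space.
\end{rem}

\begin{rem}
The exponent $\frac34$ is one derivative below that of the (large data) local theory in \cite{LPS}, and half a derivative above scaling. We do not claim that it is optimal. Some low frequency hypothesis is to be expected in (ii): for KP-II, which is the low frequency limit of \eqref{CC} at finite depth, scattering fails for certain smooth data of arbitrarily small mass \cite[Theorem 1.3]{Chen}.
\end{rem}

We briefly describe the proof. The quadratic interactions are non-resonant, so the change of energy at frequency $N$ is governed by space-time norms of the form $\|u_{\ll N}u_N\|_{L^2}$. Strichartz estimates just fail to bound these, because the endpoint $L^2L^\infty$ is forbidden and the other pairs lose derivatives for this quasilinear flow. We therefore propagate a stronger quantity, the flux of mass through all hypersurfaces transverse to the group velocity. The kernel of $S(t)$ at lower frequency is dominated by a superposition of such hypersurfaces, so Schur's test turns the flux bound into a bilinear estimate that gains $N^{-1/4}$. We couple this with a bound for the $2$-variation of $S(-t)u_N(t)$ that loses a little over half a derivative.

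Several ingredients are borrowed. Pairing lossless bilinear estimates from density-flux identities with lossy Strichartz estimates is the strategy of Ifrim--Tataru \cite{IT} and Ifrim--Pineau--Tataru \cite{IPT} for cubic quasilinear Schr\"odinger flows with non-localized data. Averaging local smoothing over moving frames to replace the endpoint estimate goes back to Bejenaru--Ionescu--Kenig--Tataru \cite{BIKT}. The loss in the variation norm is a global analogue of the frequency-dependent time intervals of \cite{KT,IKT}, and modulations are used inside energy estimates as in \cite{IKT,MV}. At low frequency we follow \cite{HHK}, using a slope decomposition as in Koch--Li \cite{KL} and an additional high modulation norm in the spirit of \cite{B}.

Section~\ref{sec:prelim} collects linear estimates, and Section~\ref{sec:flux} introduces the flux norm. The a priori estimates at high and low frequency are proved in Sections~\ref{sec:high} and~\ref{sec:low}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:global} and Theorem~\ref{thm:loc} in Appendix~\ref{app}.

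\section{Preliminaries}\label{sec:prelim}

Set $\kappa=\frac1{10}(s-\frac34)$. We use three absolute constants: a large $C_0$, a small $\beta$, and a much smaller dyadic $\lambda$, which is chosen last. Implicit constants may depend on these, except that $O(\lambda)$ always denotes a bound $C\lambda$ with $C$ independent of $\lambda$. No constant depends on $h$ or on the length of a time interval. The letters $A,D,L,N,\nu$ denote dyadic numbers. For space-time functions, $\int$ and $L^p$ refer to $\R^3$, and $L^pL^q=L^p_tL^q_{x,y}$.

\subsection{The resonance function}
Let $m=\varphi'$ and $\gamma(\xi)=\min\{h|\xi|,1\}$. When $h=1$ and $\xi>0$,
\[
\varphi''(\xi)=2(\sinh\xi)^{-3}\left[(\sinh^2\xi+\xi^2)\cosh\xi-2\xi\sinh\xi\right]>0 .
\]
The expansions at $0$ and $\infty$, followed by scaling, give for every $h$
\begin{equation}\label{phi}
\varphi''(\xi)\sim\gamma(\xi),\qquad m(\xi)\sim\xi\gamma(\xi),\qquad|\varphi^{(j)}(\xi)|\lesssim_j\xi^{2-j}\gamma(\xi)\qquad(\xi>0).
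\end{equation}
If $\K_1+\K_2+\K_3=0$, then $\Omega=\sum_j\omega(\K_j)$ satisfies
\begin{equation}\label{res}
|\Omega|\gtrsim|\xi|_{\min}\,m(|\xi|_{\max})+\left|\frac{\xi_1\xi_2}{\xi_3}\right|(c_1-c_2)^2 .
\end{equation}
Indeed, the last term equals $(\xi_2\eta_1-\xi_1\eta_2)^2/|\xi_1\xi_2\xi_3|$, which is symmetric in the three frequencies. We may thus assume $\xi_1,\xi_2>0$, and then
\[
-\Omega=\int_0^{\xi_1}\!\!\int_0^{\xi_2}\varphi''(r+r')\,dr\,dr'+\frac{\xi_1\xi_2}{\xi_1+\xi_2}(c_1-c_2)^2 .
\]

\subsection{Littlewood--Paley decomposition}
Let $\chi$ be smooth, even, nonincreasing on $\R_+$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $P_{\le N}=\chi(D_x/N)$, $P_N=P_{\le N}-P_{\le N/2}$ and $\tilde P_N=P_{N/2}+P_N+P_{2N}$. For an interval $J$, let $R_J$ have symbol $\one_J(\eta/\xi)$. Let $Q_{<M}$ have space-time symbol $\chi((\tau-\omega)/M)$, and let $Q_{\ge M}=1-Q_{<M}$. Thus, for a Schwartz function $\check\chi$ of integral one,
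\begin{equation}\label{Qform}
Q_{<M}f(t)=\int M\check\chi(Mr)S(r)f(t-r)\,dr .
\end{equation}
If $|\Omega|\ge7M$ for all interacting frequencies of $f_1,f_2,f_3$, then
\begin{equation}\label{tri}
\int f_1f_2f_3=\int Q_{\ge M}f_1\,f_2\,f_3+\int Q_{<M}f_1\,Q_{\ge M}f_2\,f_3+\int Q_{<M}f_1\,Q_{<M}f_2\,Q_{\ge M}f_3 .
\end{equation}
In our applications one factor has compact support in time and the integrals converge absolutely.

\subsection{Functions of bounded $2$-variation}
For right-continuous $f\colon\R\to L^2$ let
\[
[f]^2=\sup_{t_0<\dots<t_n}\sum_j\|S(-t_{j+1})f(t_{j+1})-S(-t_j)f(t_j)\|_{L^2}^2,\qquad\|f\|_V=\|f\|_{L^\infty L^2}+[f].
\]
This norm is invariant under space-time translations, conjugation and \eqref{Gal}. Bounded spatial multipliers act on $V$, and $\|\sum f_j\|_V^2\lesssim\sum\|f_j\|_V^2$ if the spatial Fourier supports have bounded overlap. By \eqref{Qform}, $Q_{<M}$ is bounded on $V$ and on $L^\infty L^2$. Since $\|f-S(r)f(\cdot-r)\|_{L^2}^2\le|r|[f]^2$, we also have
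\begin{equation}\label{mod}
\|Q_{\ge M}f\|_{L^2}\lesssim\min\{M^{-\frac12}\|f\|_V,\ M^{-1}\|\mc Lf\|_{L^2}\}.
\end{equation}
Suppose $\mc Lf\in L^1L^2$, and let $\phi_j$ be the increments in the definition of $[f]$. Then
\begin{equation}\label{dual}
\sum_j\|\phi_j\|_{L^2}^2=\int\mc Lf\,\bar g,\qquad g=\sum_j\one_{[t_j,t_{j+1})}S(t)\phi_j,\qquad\|g\|_V^2\lesssim\sum_j\|\phi_j\|_{L^2}^2 .
\end{equation}

We will use the following decomposition (cf.\ \cite[Proposition 2.5]{HHK}). If $\|f\|_V\le1$, then
\begin{equation}\label{steps}
f=\sum_{n\ge0,\ 2^{-n}\lesssim\|f\|_{L^\infty L^2}}f^{(n)},
\end{equation}
where $f^{(n)}$ consists of $O(4^n)$ free waves of norm $O(2^{-n})$ on disjoint time intervals, with spatial Fourier support inside that of $f$. To see this, stop each time $S(-t)f(t)$ has moved by $2^{-n}$, and take differences of the resulting step functions.

\subsection{Linear and bilinear estimates}

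\begin{lem}\label{lem:lin}
Let $z=x+\frac{y^2}{4t}$. The kernel $K_L$ of $S(t)\tilde P_L^2$ satisfies $|K_L|\lesssim|t|^{-1/2}L^{3/2}$ and
\begin{equation}\label{ker}
|K_L|\lesssim|t|^{-\frac12}L^{\frac32}\la Lz\ra^{-2}+|t|^{-1}(L/\gamma(L))^{\frac12}\one_{\{|z|\le CL\gamma(L)|t|\}} .
\end{equation}
If $v$ has $x$-frequency $\lesssim N$ and $(p,q)$ is admissible, then
\begin{equation}\label{str}
\|v\|_{L^pL^q}\lesssim_p\la N\ra^{\frac1{2p}}\|v\|_{L^\infty L^2}^{1-\frac2p}\|v\|_V^{\frac2p}.
\end{equation}
If $f,v$ have $x$-frequencies $\sim L$ and $\sim N$, with $L\lesssim N$, then
\begin{equation}\label{bil}
\|fv\|_{L^2}\lesssim(L/N)^{\frac12}\log^2(2+N/L)\,\la N\ra^{\frac14}\|f\|_V\|v\|_V .
\end{equation}
\end{lem}

\begin{proof}
After the Gaussian integration in $\eta$, $K_L$ is $|t|^{-1/2}$ times a sum of two integrals
\[
\int|\xi|^{\frac12}\psi_\pm(\xi/L)e^{i(\xi z+t\varphi(\xi))}\,d\xi,\qquad\psi_\pm\in C_0^\infty(\R_\pm).
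\]
These are $O(L^{3/2})$. In view of \eqref{phi}, we get \eqref{ker} by integrating by parts when $|z|>CL\gamma(L)|t|$ and by van der Corput's lemma otherwise. That lemma gives $|K_L|\lesssim|t|^{-1}\la L\ra^{1/2}$ everywhere. The $TT^*$ argument and the Littlewood--Paley inequality in $x$ now prove \eqref{str} for free waves. For general $v$, the $n$-th term of \eqref{steps} contributes $\la N\ra^{1/(2p)}2^{-n(1-2/p)}$, and we sum in $n$.

For $L\sim N$, \eqref{bil} follows from the $L^4$ estimate. Let $L\ll N$ and consider free waves first. Fix the output frequency $\K$, of slope $c$, and write $\K_1=\xi_1(1,c_1)$ and $\K_2=\K-\K_1$. Then $d\K_1=|\xi_1|\,d\xi_1dc_1$, and at fixed $c_1$
\[
-\partial_{\xi_1}\big(\omega(\K_1)+\omega(\K_2)\big)=m(\xi_2)-m(\xi_1)+(c_1-c_2)^2\gtrsim m(N)+(c_1-c)^2 .
\]
By Plancherel and Cauchy--Schwarz, the square of the bilinear constant is
\[
\lesssim L\int\frac{dc_1}{m(N)+(c_1-c)^2}\lesssim \frac LN\la N\ra^{\frac12}.
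\]
In general we apply \eqref{steps} to both factors. Using also the $L^4$ estimate, we have $\|f^{(n)}v^{(n')}\|_{L^2}\lesssim\la N\ra^{1/4}\min\{(L/N)^{1/2},2^{-(n+n')/2}\}$, which sums to \eqref{bil}.
\end{proof}

\section{Flux estimates}\label{sec:flux}

For $N\ge2$ we split $P_N=\sum_{\theta\in\Theta_N}P_\theta$, using smooth partitions of unity at scale $\lambda N$ in $\xi$ and at scale $\lambda N^{1/2}$ in the slope. Each \emph{tile} $\theta$ has a center $\K_\theta=\xi_\theta(1,c_\theta)$. Everything attached to $\theta$ is defined in the Galilean frame where $c_\theta=0$, and we work in that frame whenever $\theta$ is fixed. Put $m_\theta=m(\xi_\theta)\sim N$ and
\[
|\K|_\theta=(\xi^2+N^{-1}\eta^2)^{\frac12},\qquad\nabla_\theta=(\partial_x,N^{-\frac12}\partial_y),\qquad\theta^*=\{|\K-\K_\theta|_\theta\le C_0\lambda N\}.
\]
On any fixed dilate of $\theta^*$ we have
\begin{equation}\label{omtile}
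\partial_\xi\omega=m_\theta+O(\lambda)N,\qquad\partial_\eta\omega=O(\lambda)N^{\frac12},\qquad|\partial_\xi^i\partial_\eta^j\omega|\lesssim N^{2-i-\frac32j}.
\end{equation}
A \emph{$\theta$-multiplier} is a spatial multiplier with symbol supported in $\theta^*$ and kernel of $L^1$ norm $O(1)$. An example is $N^{-1}\partial_xP_\theta$.

The central group direction is $e_\theta=(1,-m_\theta,0)$. We measure space-time vectors by $|q|_N=|q_t|+N^{-1}|q_x|+N^{-1/2}|q_y|$. A measurable $a\colon\R^3\to[0,1]$ is \emph{monotone} if it is nondecreasing in every direction $e$ with $|e-e_\theta|_N\le\beta$. Let $\mc A_\theta$ be the set of smooth monotone weights with bounded gradient, and define the translation-invariant \emph{flux norm}
\[
\|v\|_{F_\theta}^2=\sup_{a\in\mc A_\theta}\int(e_\theta\cdot\nabla a)|v|^2 .
\]
For $a\in\mc A_\theta$, monotonicity gives
\begin{equation}\label{grada}
|q\cdot\nabla a|\le\beta^{-1}|q|_N\,e_\theta\cdot\nabla a .
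\end{equation}
By mollification and Fatou's lemma, every monotone $a$ therefore satisfies
\begin{equation}\label{diff}
\int|a(\cdot+q)-a|\,|v|^2\lesssim|q|_N\|v\|_{F_\theta}^2 .
\end{equation}
Taking $a=\one_{\{t>t_0\}}$ shows that $\|v\|_{L^\infty L^2}\lesssim\|v\|_{F_\theta}$. It also shows that \eqref{diff} holds with $a$ replaced by $\one_I(t)a$, for any interval $I$.

We write $\mc B(f,v)=\sup_{q\in\R^3}\|f(\cdot+q)v\|_{L^2}$, which does not depend on the frame. The main result of this section is the following bilinear estimate.

\begin{prop}\label{prop:schur}
Let $\theta\in\Theta_N$ and $L\le C_0\lambda N$. Suppose that $f=\tilde P_Lf$ and
\[
G^2\ge LN^{-\frac12}\|v\|_{L^\infty L^2}\|v\|_{F_\theta}+L^{\frac32}N^{-1}\|v\|_{F_\theta}^2 .
\]
Then $\mc B(f,v)\lesssim G\log\big(2+\la L\ra^{1/8}\|v\|_{L^4}/G\big)\|f\|_V$.
\end{prop}

\begin{proof}
Let $|\sigma|\le\beta N$ and $|e-e_\theta|_N\le\beta$. For $t\ne0$ and $\beta$ small, completing the square gives
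\[
e\cdot\nabla(z+\sigma t)=e_x+e_y\frac y{2t}-e_t\frac{y^2}{4t^2}+\sigma e_t\le e_x+\frac{e_y^2}{4e_t}+\sigma e_t\le-\frac{m_\theta}2 .
\]
Hence the indicators of $\{t>0,\ z+\sigma t<z_0\}$ and of $\{t\ge0\}\cup\{t<0,\ z+\sigma t<z_0\}$ are monotone. Applying \eqref{diff} to them with $q=3rm_\theta^{-1}e_\theta$, we find
\begin{equation}\label{layer}
\int_{\{z_0\le z+\sigma t\le z_0+r\}}|v|^2\lesssim rN^{-1}\|v\|_{F_\theta}^2 .
\end{equation}
Take $z_0=0$, divide by $r$, integrate over $|\sigma|\le\sigma_0\le\beta N$ and let $r\to0$. This yields
\[
\int|t|^{-1}\one_{\{|z|\le\sigma_0|t|\}}|v|^2\lesssim\sigma_0N^{-1}\|v\|_{F_\theta}^2 .
\]
We apply this to the second term of \eqref{ker}. For the first term we use the $L^\infty L^2$ norm when $|t|\le t_0$, and \eqref{layer} with $\sigma=0$ and $r=L^{-1}$ when $|t|>t_0$. The result is
\[
\int|K_L||v|^2\lesssim L^{\frac32}t_0^{\frac12}\|v\|_{L^\infty L^2}^2+\big(L^{\frac12}t_0^{-\frac12}+L^{\frac32}\big)N^{-1}\|v\|_{F_\theta}^2 .
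\]
For the best $t_0$ this is $O(G^2)$, and the same is true for every translate of $v$.

The operator $T\phi=|v|S(t)\tilde P_L\phi$ has $TT^*$ with kernel $|v(q)|K_L(q-q')|v(q')|$. Schur's test with weight $|v|$ gives $\|T\|_{L^2\to L^2}\lesssim G$. If $\|f\|_V=1$, the terms of \eqref{steps} therefore satisfy
\[
\mc B(f^{(n)},v)\lesssim\min\{G,\ 2^{-n/2}\la L\ra^{\frac18}\|v\|_{L^4}\},
\]
and it remains to sum in $n$.
\end{proof}

The flux norm is itself controlled by a weighted energy estimate.

\begin{lem}\label{lem:flux}
Let $v\in C(\R;L^2)$ have frequencies in $\theta^*$, with $\mc Lv\in L^1L^2$. Then
\[
\|v\|_{F_\theta}^2\lesssim\|v(0)\|_{L^2}^2+\sup_{a,I}\Big|\Re\int\one_Ia\,\bar v\,\mc Lv\Big| ,
\]
where $a\in\mc A_\theta$ and $I$ is a bounded time interval.
\end{lem}

\begin{proof}
Call the right-hand side $E$. The choice $a=1$ gives $\|v\|_{L^\infty L^2}^2\le2E$. Write $\omega(\K)-\omega(\K')=(\K-\K')\cdot\int_0^1\nabla\omega(\K'+r(\K-\K'))\,dr$. By \eqref{omtile},
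\[
e_\theta\cdot\nabla|v|^2=2\Re(\bar v\mc Lv)+N\partial_xB_1(v,\bar v)+N^{\frac12}\partial_yB_2(v,\bar v).
\]
Here $B_1,B_2$ are bilinear multipliers whose symbols, once cut off and rescaled to $\theta^*\times\theta^*$, are $O(\lambda)$ with all their derivatives. Their kernels thus have $L^1$ norm $O(\lambda)$.

Fix $a$ and $I$, and let $X<\infty$ be the supremum of $\int\one_I(e_\theta\cdot\nabla\tilde a)|v|^2$ over spatial translates $\tilde a$ of $a$. Integrating the identity against $\one_I\tilde a$ and using \eqref{grada}, we get $X\le CE+O(\lambda)X$. So $X\lesssim E$, and we let $I$ increase to $\R$.
\end{proof}

\section{High frequency energy estimates}\label{sec:high}

We first define the solution space. For an interval $J$, let
\[
\|f\|_{L,J}^2=\sum_I\|P_LR_If\|_V^2,
\]
where $I$ runs over the dyadic intervals of length $L$ that meet $J$. Given $c_0\in\R$ and $D\ge L$, put
\[
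J_D=[c_0-D,c_0+D],\qquad\alpha_f(L,D)=L^{-\delta}D^{\delta-\frac12}\|f\|_{L,J_D}.
\]
With $L$ restricted to $L\le8$ and $J$ ranging over dyadic intervals, define
\begin{gather*}
\mu(f)=\sup_J|J|\Big(\sum_{L\le|J|}\|Q_{\ge\lambda L|J|^2}P_LR_Jf\|_{L^2}^2\Big)^{\frac12},\\
\|f\|_\low=\big\|\|f\|_{L,\R}\big\|_{\ell^2_L}+\sup_{c_0}\|\alpha_f\|_{\ell^2_{L,D}}+\mu(f)+\|\partial_x^{-1}P_{\le8}\mc Lf\|_{L^2}.
\end{gather*}
For $\theta\in\Theta_N$ with $N>8$, let
\[
\|v\|_\theta=\|v\|_{F_\theta}+N^{-\frac12-\kappa}\|v\|_V+N^{-1-\kappa}\|\mc Lv\|_{L^2}.
\]
For $2\le N\le8$ we omit the flux norm. Finally, for $f\in C(\R;L^2)$, set
\[
z_1(f)=\|f\|_\low,\qquad z_N(f)^2=\sum_{\theta\in\Theta_N}\|P_\theta f\|_\theta^2\quad(N\ge2),\qquad\|f\|_{Z^\rho}^2=\sum_{N\ge1}N^{2\rho}z_N(f)^2 .
\]
Note that $z_N\lesssim z_1$ for $N\le8$. Summing the weights in $\alpha_f$ over $D$ and using Lemma~\ref{lem:flux}, we see that for $\rho\ge0$
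\begin{equation}\label{YZ}
\sup_t\|f(t)\|_{Y^\rho}\lesssim\|f\|_{Z^\rho},\qquad\|S(t)\phi\|_{Z^\rho}\lesssim\|\phi\|_{Y^\rho}.
\end{equation}

Solutions and their differences will both be estimated through the equation
\begin{equation}\label{lineq}
\mc Lw=\one_{[-T,T]}\partial_x(uw),\qquad u\in Z^s\text{ real},\quad w\in Z^0 .
\end{equation}

\begin{prop}\label{prop:high}
If \eqref{lineq} holds and $N>8$, then
\begin{equation}\label{high}
z_N(w)\lesssim\|P_Nw(0)\|_{L^2}+\sum_{L\gtrsim N}L^{-\frac\kappa8}\|u\|_{Z^s}z_L(w)+\sum_{L\gtrsim N}L^{\frac34+4\kappa}z_L(u)\|w\|_{Z^0}.
\end{equation}
If $w=2u$, the last sum may be omitted.
\end{prop}

In the rest of this section $N>8$ and $\theta\in\Theta_N$. We write $f_1=P_{\le1}f$ and $f_L=P_Lf$ for $L\ge2$.

\subsection{Test functions}
Say that $f$ has \emph{size $\sigma$ at frequency} $L\ge1$ if $\|f\|_{L^pL^q}\lesssim_p\sigma L^{(3/2+2\kappa)/p}$ for all admissible pairs. If also $f'$ has size $\sigma'$ at frequency $L'\geq1$, then H\"older's inequality in $L^pL^q\times L^qL^p$ with $q=2\kappa^{-2}$ gives
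\begin{equation}\label{prod}
\|ff'\|_{L^2}\lesssim L^{\frac34+\kappa}(L')^{\kappa^2}\sigma\sigma' .
\end{equation}
By almost orthogonality,
\begin{equation}\label{fL}
\|f_L\|_{L^\infty L^2}+L^{-\frac12-\kappa}\|f_L\|_V+L^{-\kappa}\|\partial_x^{-1}\mc Lf_L\|_{L^2}\lesssim z_L(f).
\end{equation}
So by \eqref{str}, $f_L$ has size $z_L(f)$ at frequency $L$. This remains true after applying $Q_{<M}$ or a bounded spatial multiplier. For a partial sum of tiles, $z_L(f)$ may be replaced by the corresponding partial $\ell^2$ sum.

We use two kinds of test function, both with compact support in time and frequencies in $\theta^*$.
\begin{itemize}
\item \emph{Type I:} $g=\mathsf T(\one_Iav)$, where $\mathsf T$ is a $\theta$-multiplier, $a\in\mc A_\theta$, and $v$ has frequencies in $\theta^*$ with $\|v\|_\theta\le1$.
\item \emph{Type II:} $\|g\|_{L^\infty L^2}\le1$ and $\|g\|_V+\|g\|_{F_\theta}\le N^{\frac12+\kappa}$.
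\end{itemize}
Both have size $1$ at frequency $N$, and
\begin{equation}\label{gmod}
\|Q_{\ge M}g\|_{L^2}\lesssim\begin{cases}N^\kappa\min\{(N/M)^{1/2},N/M\}+M^{-1/2}&\text{for type I},\\ N^\kappa(N/M)^{1/2}&\text{for type II}.\end{cases}
\end{equation}
The second bound is \eqref{mod}. For the first, let $b=\one_Ia$, and let $b'$ be its smooth projection to the frequencies $|\tau|+N|\xi|+N^{1/2}|\eta|\ll M$. By \eqref{diff}, $\|(b-b')v\|_{L^2}\lesssim M^{-1/2}$. By \eqref{omtile}, $Q_{\ge M}\mathsf T(b'Q_{<M/4}v)=0$. The remaining term $b'Q_{\ge M/4}v$ is bounded by \eqref{mod}.

Let $\Pi_\nu$ have symbol $\chi(|\K|_\theta/\nu)-\chi(2|\K|_\theta/\nu)$, and split $f=f^\flat+f^\sharp$ with $f^\flat=\sum_{\nu\le\lambda N}\Pi_\nu f$. Note that $\Pi_\nu f_L=0$ unless $L\lesssim\la\nu\ra$. A tile $\theta'$ is a \emph{neighbor} of $\theta$ if the supports of their symbols are within $|\cdot|_\theta$-distance $2\lambda N$. There are $O(1)$ neighbors, each of frequency $\sim N$. We choose $C_0$ so large that they lie in the concentric ball $\frac14\theta^*$.

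\subsection{Low--high interactions}
In this subsection $z_L(f)\le1$, and $v$ is a translate of $P_{\theta'}f'$ for a neighbor $\theta'$, with $\|v\|_{\theta'}\le1$. Put
\[
\ell_\nu=\log^2(N+\nu^{-1})\min\{1,N\nu^\delta\},\qquad\text{so that}\qquad\sum_{\nu\le N}\ell_\nu\lesssim\log^3N .
\]

\begin{lem}\label{lem:B}
If $g$ is of type I and $\nu\le\lambda N$, then
\begin{equation}\label{B1}
\mc B(\Pi_\nu f_L,v)+\mc B(\Pi_\nu f_L,g)\lesssim\ell_\nu N^{-\frac14}\min\{\nu,L\}^{\frac12}L^{\frac12+\kappa}.
\end{equation}
If $g$ is of type II, then
\begin{equation}\label{B2}
\sum_{\nu\le\lambda N}\nu^{-\frac12}\big(\mc B(\Pi_\nu f_L,v)+\mc B(\Pi_\nu f_L,g)\big)\lesssim N^{\frac78\kappa}L^{\frac14+\kappa}.
\end{equation}
\end{lem}

\begin{proof}
For every dyadic $L'\le4\nu$ we have
\begin{equation}\label{B0}
\mc B(\Pi_\nu P_{L'}f,v)\lesssim(L')^{\frac12}N^{-\frac14}\log^2(N+1/L')\|\Pi_\nu P_{L'}f\|_V .
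\end{equation}
This is Proposition~\ref{prop:schur} for the tile $\theta'$, or \eqref{bil} if $\theta'$ has frequency at most $8$. For $L\ge2$ we take $L'=L$ and use \eqref{fL}. For $L'\le1$, the slopes of $\Pi_\nu P_{L'}f$ lie in an interval of length $O(\nu N^{1/2}/L')$, so
\[
\|\Pi_\nu P_{L'}f\|_V\lesssim\min\big\{1,\ (L')^\delta(\nu N^{\frac12}/L')^{\frac12-\delta}\big\}\|f\|_\low .
\]
Summing \eqref{B0} over $L'\le\min\{1,4\nu\}$ gives the case $L=1$. This proves \eqref{B1} for $v$. A function of type I is pointwise dominated by an average of translates of $|v'|$ with $\|v'\|_\theta\lesssim1$, so it obeys the same bound.

The part of \eqref{B2} involving $v$ follows from \eqref{B1}. Let $g$ be of type II. For $\nu\ge N^{-\kappa}$ we use \eqref{prod}. Since also $\nu\gtrsim L$ when $L\ge2$, these terms sum to $O(N^{\kappa/2+\kappa^2}L^{1/4+\kappa})$. For $\nu<N^{-\kappa}$ only $L=1$ occurs. If $L'\le4\nu$, then Proposition~\ref{prop:schur} applies with $G^2\sim L'N^{3\kappa/2}$, because
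\[
L'N^\kappa+(L')^{\frac32}N^{2\kappa}\lesssim L'N^{\frac32\kappa}.
\]
So \eqref{B0} holds for $g$ with $N^{3\kappa/4}$ in place of $N^{-1/4}$. Summing as before gives $\mc B(\Pi_\nu f_1,g)\lesssim\ell_\nu\nu^{1/2}N^{3\kappa/4}$, and \eqref{B2} follows.
\end{proof}

\begin{lem}\label{lem:near}
We have
\begin{align}
\Big|\int f_L^\flat v\bar g\Big|+L^{-1}\Big|\int(\nabla_\theta f_L^\flat)v\bar g\Big|&\lesssim N^{-\frac14+3\kappa}&&\text{for $g$ of type I},\label{N1}\\
\Big|\int f_L^\flat v\bar g\Big|&\lesssim N^{\frac{15}8\kappa}L^{\frac14+\kappa}&&\text{for $g$ of type II}.\label{N2}
\end{align}
\end{lem}

\begin{proof}
For $\nu\le\lambda N$ write $\Pi_\nu f_L=f^r_\nu+f^n_\nu$, where
\[
f^r_\nu=\chi\Big(\frac{D_t-m_\theta D_x}{\beta\nu N}\Big)\Pi_\nu f_L .
\]
Both pieces, and their images under $\nu^{-1}\nabla_\theta$, are convolutions of $\Pi_\nu f_L$ with measures of bounded mass.

\emph{The resonant part.} On the Fourier support of $f^r_\nu$, since $\beta$ and $\lambda$ are small,
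\[
\xi(\tau-\omega)=\xi(\tau-m_\theta\xi)+\big(m_\theta\xi^2-\xi\varphi(\xi)\big)+\eta^2\gtrsim N\nu^2 .
\]
Hence $|\widehat{f^r_\nu}|\lesssim N^{-1}\xi^2\nu^{-2}|\widehat{\partial_x^{-1}\mc Lf_L}|$. By orthogonality and \eqref{fL},
\[
\Big\|\sum_\nu f^r_\nu\Big\|_{L^2}+L^{-1}\Big\|\nabla_\theta\sum_\nu f^r_\nu\Big\|_{L^2}\lesssim N^{-1}L^\kappa .
\]
As $L\lesssim N$ and $\|v\bar g\|_{L^2}\lesssim N^{3/4+2\kappa}$ by \eqref{prod}, this part is acceptable in both estimates.

\emph{The non-resonant part.} Let $M=\lambda\nu N$. By \eqref{omtile}, the frequencies of $Q_{<M}v\,\overline{Q_{<M}g}$ with $|\K|_\theta\le2\nu$ satisfy $|\tau-m_\theta\xi|=O(\lambda)\nu N$. This product therefore integrates to zero against $f^n_\nu$.

We claim that $\mc B(\Pi_\nu f_L,Q_{<M}v)\lesssim\mc B(\Pi_\nu f_L,v)$. Indeed, $S(-r)[\Pi_\nu f_L(t)\cdot S(r)v(t-r)]$ is obtained from $\Pi_\nu f_L(t)$ and $v(t-r)$ by the bilinear multiplier with symbol $e^{ir(\omega(\K)-\omega(\K+\K_1))}$, where $|\K_1|_\theta\le2\nu$ and $\K\in\theta^*$. After rescaling these two sets to unit size, the phase is $r\nu N$ times a function with bounded derivatives, by \eqref{omtile}. The cut-off symbol thus has a kernel of $L^1$ norm $\lesssim\la r\nu N\ra^C$. The claim follows from \eqref{Qform} and the unitarity of $S(r)$. Consequently
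\[
\Big|\int f^n_\nu v\bar g\Big|+\nu^{-1}\Big|\int(\nabla_\theta f^n_\nu)v\bar g\Big|\lesssim\|Q_{\ge M}v\|_{L^2}\mc B(\Pi_\nu f_L,g)+\|Q_{\ge M}g\|_{L^2}\mc B(\Pi_\nu f_L,v).
\]

For type I, \eqref{mod} and \eqref{gmod} bound both modulation factors by $N^\kappa\nu^{-1/2}\la\nu\ra^{-1/2}$, since $\nu\le N$. By \eqref{B1} the right-hand side is $\lesssim\ell_\nu N^{-1/4+2\kappa}L\la\nu\ra^{-1}$. Summing over $\la\nu\ra\gtrsim L$ gives \eqref{N1}. For type II both modulation factors are $\lesssim N^\kappa\nu^{-1/2}$, and \eqref{B2} gives \eqref{N2}.
\end{proof}

\subsection{The remaining interactions}
Define
\[
\mc E_\theta(f,f')=N\sup_g\Big|\int f^\sharp(f')^\sharp\,\bar g\Big| ,
\]
where either $g$ is of type I or $N^{1/2}g$ is of type II.

\begin{lem}\label{lem:far}
Let $1\le L_1\le L_2$. Then $\mc E_\theta(f_{L_1},f'_{L_2})=0$ unless $L_2\gtrsim N$, and
\[
\|\mc E_\theta(f_{L_1},f'_{L_2})\|_{\ell^2(\Theta_N)}\lesssim L_1^{\frac54}L_2^{-\frac12+3\kappa}z_{L_1}(f)z_{L_2}(f').
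\]
\end{lem}

\begin{proof}
Normalize $z_{L_1}(f)=z_{L_2}(f')=1$. Let $\K_1+\K_2=\K\in\theta^*$ be interacting frequencies. As $N>8$, we have $L_2\ge2$, and either $L_2\sim N$ or $|\xi_1|\sim L_1\sim L_2\gg N$. Decompose $(f'_{L_2})^\sharp=\sum_{\nu>\lambda N}\Pi_\nu f'_{L_2}$, where necessarily $\nu\gtrsim L_2$, and put
\[
d=\nu/L_2+(L_2/N)^{\frac12}.
\]
Only tiles $\theta'\in\Theta_{L_2}$ with $|c_{\theta'}-c_\theta|\lesssim dN^{1/2}$ contribute to $\Pi_\nu f'_{L_2}$. If $y_\theta^2$ is the sum of $\|P_{\theta'}f'\|_{\theta'}^2$ over these tiles, then $\sum_\theta y_\theta^2\lesssim d$.

We have $|\K_1|_\theta\gtrsim\nu$. For $\nu\gg N$ this is the triangle inequality, and otherwise it follows from the definition of $f^\sharp$. Apply \eqref{res} to the pair $\K_1,\K$, noting that $|\xi|_{\min}m(|\xi|_{\max})\sim N|\xi_1|$ and that the slope of $\K$ satisfies $c^2\lesssim N\lesssim L_2$. We get
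\[
|\Omega|\gtrsim N|\xi_1|+\frac{N(\eta_1-c\xi_1)^2}{|\xi_1|L_2}\gtrsim\frac{N(L_2\xi_1^2+\eta_1^2)}{|\xi_1|L_2}\gtrsim\frac{N^2\nu^2}{L_1L_2}.
\]
When $L_2\gg N$ we also have $|\Omega|\gtrsim NL_2$. In all cases, then,
\[
|\Omega|\gtrsim M:=d^2N^2L_2/L_1\gtrsim N^2 .
\]

Now apply \eqref{tri} to $f_{L_1}^\sharp$, $\Pi_\nu f'_{L_2}$, $\bar g$, in this order, with threshold a small multiple of $M$. By \eqref{mod} and \eqref{gmod}, the three high modulation factors have $L^2$ norms at most a constant times
\[
L_1^{1+\kappa}M^{-1},\qquad L_2^{1+\kappa}M^{-1}y_\theta,\qquad N^\kappa M^{-\frac12}.
\]
We bound the product of the other two factors by \eqref{prod}. After multiplication by $N$, the total is
\[
\lesssim L_2^{3\kappa}y_\theta\Big(\frac{L_1^2}{d^2N^{1/4}L_2}+\frac{L_1\min\{L_1,N\}^{3/4}}{d^2N}+\frac{L_1^{5/4}}{dL_2^{1/2}}\Big)\lesssim d^{-1}L_1^{\frac54}L_2^{-\frac12+3\kappa}y_\theta,
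\]
where we used $d\ge(L_2/N)^{1/2}$. Take the $\ell^2$ norm in $\theta$ and use $\sum_{\nu\gtrsim L_2}d^{-1/2}\lesssim1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:high}}
Let $f_*=\sum P_{\theta'}f$ and $n_\theta(f)=\sum\|P_{\theta'}f\|_{\theta'}$, both summed over the neighbors of $\theta$. Since $P_\theta(u^\flat w^\flat)=0$, the function $v=P_\theta w$ solves
\begin{equation}\label{veq}
\mc Lv=\one_{[-T,T]}P_\theta\partial_x\big(u^\flat w_*+w^\flat u_*+u^\sharp w^\sharp\big).
\end{equation}
Set
\[
E_\theta=N^{-\frac\kappa8}\|u\|_{Z^s}n_\theta(w)+N^{\frac34+4\kappa}n_\theta(u)\|w\|_{Z^0}+\mc E_\theta(u,w).
\]
The $\ell^2(\Theta_N)$ norm of $E_\theta$ is bounded by the two sums in \eqref{high}. For $\mc E_\theta$ this follows by summing Lemma~\ref{lem:far} over $L_1$. We get $L_2^{3/4-s+3\kappa}\|u\|_{Z^s}z_{L_2}(w)$ when $u$ has the lower frequency, and $L_2^{3/4+3\kappa}z_{L_2}(u)\|w\|_{Z^0}$ otherwise.

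\emph{The flux norm.} We test \eqref{veq} against $\one_Ia\bar v$ with $I\subset[-T,T]$. The third term contributes $O(\mc E_\theta\|v\|_\theta)$. By \eqref{N1}, summed over $L\lesssim N$, the second contributes $O(E_\theta\|v\|_\theta)$. For the first, write
\[
P_\theta\partial_x(u^\flat w_*)=u^\flat\partial_xv+[P_\theta\partial_x,u^\flat]w_* .
\]
The kernel $k$ of $P_\theta\partial_x$ satisfies $\int|k(q)|(|q_x|+N^{1/2}|q_y|)\,dq\lesssim1$, and
\[
[P_\theta\partial_x,u^\flat]w_*=-\int_{\R^2}\int_0^1k(q)\,(q\cdot\nabla u^\flat)(\cdot-rq)\,w_*(\cdot-q)\,dr\,dq .
\]
So the commutator is an average of products of translates of $\nabla_\theta u^\flat$ and $w_*$. Also, since $u^\flat$ is real,
\[
\Re\int\one_Ia\,u^\flat\partial_xv\,\bar v=-\frac12\int\one_Ia\,u^\flat_x|v|^2-\frac12\int\one_Ia_x\,u^\flat|v|^2 .
\]
The products in the commutator, and $u^\flat_xv$, have frequencies in $\frac12\theta^*$. We may therefore insert a $\theta$-multiplier in front of $\one_Iav$ and apply \eqref{N1}. These terms are
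\[
\lesssim\sum_{L\lesssim N}N^{-\frac14+3\kappa}Lz_L(u)\,n_\theta(w)\|v\|_\theta\lesssim N^{\frac34-s+3\kappa}\|u\|_{Z^s}n_\theta(w)\|v\|_\theta .
\]
By Bernstein's inequality, $\|u^\flat\|_{L^\infty}\lesssim\sum_LL^{1/2}N^{3/4}z_L(u)\lesssim N^{3/4}\|u\|_{Z^s}$. So by \eqref{grada} the term containing $a_x$ is $\lesssim N^{-1/4}\|u\|_{Z^s}\|v\|_{F_\theta}^2$. Lemma~\ref{lem:flux} now gives
\begin{equation}\label{Fest}
\|v\|_{L^\infty L^2}^2+\|v\|_{F_\theta}^2\lesssim\|v(0)\|_{L^2}^2+E_\theta\|v\|_\theta .
\end{equation}

\emph{The variation norm.} Let $g$ be the step function \eqref{dual} built from the increments of $v$. Each increment has norm at most $2\|v\|_{L^\infty L^2}$, so $\|g\|_{L^\infty L^2}\lesssim\|v\|_\theta$. Applying Lemma~\ref{lem:flux} to each free wave $S(t)\phi_j$, we get
\[
\|g\|_V^2+\|g\|_{F_\theta}^2\lesssim\sum_j\|\phi_j\|_{L^2}^2\le N^{1+2\kappa}\|v\|_\theta^2 .
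\]
Thus $N^{-1}\partial_xP_\theta g$ is $O(\|v\|_\theta)$ times a function of type II. From \eqref{dual}, \eqref{veq} and \eqref{N2},
\begin{equation}\label{Vest}
\begin{aligned}
[v]^2&\lesssim\Big(N^{1+\frac{15}8\kappa}\big(\|u\|_{Z^s}n_\theta(w)+N^{\frac14+\kappa}n_\theta(u)\|w\|_{Z^0}\big)+N^{\frac12}\mc E_\theta\Big)\|v\|_\theta\\
&\lesssim N^{1+2\kappa}E_\theta\|v\|_\theta .
\end{aligned}
\end{equation}

\emph{The norm of $\mc Lv$.} The $\ell^2(\Theta_N)$ norm of $N^{-1-\kappa}\|\mc Lv\|_{L^2}$ is $\lesssim N^{-\kappa}\|P_N(uw)\|_{L^2}$. By \eqref{prod}, the interactions in which $w$ has frequency $\sim N$ contribute $N^{\kappa^2-\kappa}\|u\|_{Z^s}\sum_{L\sim N}z_L(w)$. Those in which $w$ has frequency $L\gg N$ contribute $L^{3/4+2\kappa-s}\|u\|_{Z^s}z_L(w)$. Those in which $w$ has frequency $\ll N$ are bounded by the last sum in \eqref{high}.

Since $\|v\|_\theta$ is finite, \eqref{Fest} and \eqref{Vest} imply
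\[
\|v\|_\theta\lesssim\|v(0)\|_{L^2}+E_\theta+N^{-1-\kappa}\|\mc Lv\|_{L^2}.
\]
Square summing over $\theta$ proves \eqref{high}. The last sum in \eqref{high} arose only from terms in which $w$ has the lower frequency. If $w=2u$, each of these equals the term with $u$ and $w$ interchanged, so that sum is not needed.\qed

\section{Low frequency estimates}\label{sec:low}

At low frequency no derivatives are lost, and the nonlinearity can be treated perturbatively.

\begin{prop}\label{prop:low}
If \eqref{lineq} holds, then $\|w\|_\low\lesssim\|w(0)\|_{Y^0}+\|u\|_{Z^s}\|w\|_{Z^0}$.
\end{prop}

\begin{proof}
By \eqref{YZ} it suffices to show that $W=w-S(t)w(0)$ satisfies $\|W\|_\low\lesssim1$ when $\|u\|_{Z^s}=\|w\|_{Z^0}=1$. Here we regard $W$ as a bilinear expression in $u$ and $w$. By \eqref{prod},
\[
\|\partial_x^{-1}P_{\le8}\mc LW\|_{L^2}\le\|P_{\le8}(uw)\|_{L^2}\lesssim\sum_{N\ge1}N^{\frac34+2\kappa-s}\lesssim1 .
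\]
It remains to treat the other three parts of the norm. For $8<N\lesssim1$ we have $\|f\|_{N,\R}\lesssim z_N(f)$. So the $\ell^2$ bounds for $\alpha_u,\alpha_w$ extend to all $N\lesssim1$, and in particular
\begin{equation}\label{morrey}
\|u\|_{N,I}+\|w\|_{N,I}\lesssim N^\delta|I|^{\frac12-\delta}\qquad(|I|\gtrsim N).
\end{equation}

\emph{Step 1: Duality.} Fix $c_0$, $L\le8$ and $D\in[L,\infty]$, with $J_\infty=\R$. Let $\|g\|_J^2$ be the sum of $\|R_Ig\|_V^2$ over the dyadic intervals $I$ of length $L$ that meet $J$. By \eqref{dual},
\begin{equation}\label{dual1}
\|W\|_{L,J_D}\lesssim\sup_gL\Big|\int uwg\Big| ,
\end{equation}
where $g$ is supported in $|t|\le T$, has $|\xi|\in[L/2,2L]$ and slopes in $J_{2D}$, and $\|g\|_\R\le1$. If $J$ is a dyadic interval of length $D$ and center $c_0$, then also
\begin{equation}\label{dual2}
D\|Q_{\ge\lambda LD^2}P_LR_JW\|_{L^2}\lesssim\sup_gL^{\frac12}\Big|\int uwg\Big| ,
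\end{equation}
where in addition $\|g\|_{L^2}\le L^{-1/2}D^{-1}$. To see this, let $M=\lambda LD^2$ and pair with a unit vector $G\in L^2$. Up to a constant and a conjugation, the test function is
\[
\one_{[-T,T)}M^{\frac12}\mc L^{-1}Q_{\ge M}(L^{-1}\partial_xP_L)R_JG .
\]
Its norm $\|\cdot\|_\R$ is bounded because $\|f\|_V^2\lesssim\|f\|_{L^2}\|\mc Lf\|_{L^2}$. The latter follows from Agmon's inequality on each interval of a partition.

\emph{Step 2: High frequency inputs.} Below, $b=(b_L)$ denotes various sequences that are bounded in $\ell^2_L$ and independent of $D$ and $g$. Suppose $f,f'$ have $x$-frequencies $\sim N\gtrsim L$, and $|\Omega|\gtrsim M$ for the triple $g,f,f'$. Then \eqref{tri} and \eqref{bil} give
\begin{equation}\label{hh}
\begin{aligned}
\Big|\int gff'\Big|&\lesssim M^{-\frac12}\|g\|_V\Big(\|\tilde P_L(ff')\|_{L^2}+(L/N)^{\frac14}\la N\ra^{\frac14}\|f\|_V\|f'\|_V\Big)\\
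&\lesssim b_LM^{-\frac12}\la N\ra^{\frac14}\|g\|_V\|f\|_V\|f'\|_V ,
\end{aligned}
\end{equation}
where $b$ depends only on $f,f'$. Expand $uw=\sum P_{N_1}u\,P_{N_2}w$ over all dyadic $N_1,N_2$. If both exceed $8$, then $N_1\sim N_2$ and $|\Omega|\gtrsim LN_2$. By \eqref{hh} and \eqref{fL}, the contribution to $L|\int uwg|$ is $\lesssim L^{1/2}b_LN_2^{3/4+2\kappa-s}$. By Minkowski's inequality these terms sum to $L^{1/2}b_L$.

\emph{Step 3: Slope decomposition.} In the other terms $N_1,N_2\lesssim1$. Here $u$ and $w$ play symmetric roles, so we assume $N_1\le N_2$. Take a Whitney partition of the plane into products $I\times I'$ of dyadic intervals of a common length $A\ge8N_2$. We arrange that $\operatorname{dist}(I,I')\le2A$, and that $\operatorname{dist}(I,I')\ge A$ unless $A=8N_2$.

If $N_1\le L/8$ we apply this partition to the slopes of $(u,w)$, and otherwise to the slopes of $(g,w)$. Since $\sum\xi_jc_j=0$, all three slopes then lie in a fixed dilate $I^*$ of $I$. By \eqref{res}, $|\Omega|\gtrsim\min\{L,N_1\}A^2$ with an absolute constant.

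Let $N_1\le L/8$, so that $N_2\sim L$. Apply \eqref{tri} with $P_{N_1}R_Iu$ first and with threshold $\lambda N_1A^2$. In the first term we sum over $N_1$ by orthogonality, and use $\mu(u)$ and the $L^4$ estimate. In the other two we use \eqref{mod}, \eqref{bil} and \eqref{morrey}. The total contribution of $(I,I')$ to $L|\int uwg|$ is
\begin{equation}\label{LH}
\begin{aligned}
&\lesssim\Big(\frac LA+\sum_{N_1\le L/8}\Big(\frac LA\Big)^{\frac12}\Big(\frac{N_1}A\Big)^\delta\log^2\frac L{N_1}\Big)\|w\|_{N_2,I^*}\|g\|_{I^*}\\
&\lesssim(L/A)^{\frac12+\delta}\|w\|_{N_2,I^*}\|g\|_{I^*}.
\end{aligned}
\end{equation}
If $N_1>L/8$, then $N_1\sim N_2$, and by \eqref{hh} the contribution of $(I,I')$ is
\begin{equation}\label{HH}
\lesssim b_LL^{\frac12}A^{-1}\|u\|_{N_1,I^*}\|w\|_{N_2,I^*}\|g\|_{I^*}.
\end{equation}

\emph{Step 4: The scales $A>D$.} Only the $O(1)$ pairs with $I^*\cap J_{2A}\ne\emptyset$ contribute, and for these $I^*\subset J_{CA}$. The bounds \eqref{LH} and \eqref{HH} become
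\[
L^{\frac12}(L/A)^{2\delta}\alpha_w(N_2,CA)\qquad\text{and}\qquad L^{\frac12}b_L\,\alpha_u(N_1,CA)\alpha_w(N_2,CA).
\]
We sum over all $A,N_1,N_2$ using the Cauchy--Schwarz and Minkowski inequalities. The result again has the form $L^{1/2}b_L$.

Together with Step 2, these terms contribute $L^{1/2}b_L$ to \eqref{dual1}, hence $(L/D)^{1/2-\delta}b_L$ to $\alpha_W(L,D)$. They contribute $b_L$ to \eqref{dual2}. All three bounds are square summable.

\emph{Step 5: The scales $A\le D$.} Now $I^*\subset J_{CD}$. By \eqref{morrey}, both \eqref{LH} and \eqref{HH} are $\lesssim(L/A)^{1/2}\|w\|_{N_2,I^*}\|g\|_{I^*}$. Summing over the pairs by Cauchy--Schwarz, and then over $A$, we bound the contribution to \eqref{dual1} by
\[
\sum_{L\lesssim N_2\lesssim\min\{1,D\}}(L/N_2)^{\frac12}\|w\|_{N_2,J_{CD}} .
\]
For $D=\infty$ this is bounded in $\ell^2_L$ by Young's inequality. For finite $D$ it contributes $\sum_{N_2}(L/N_2)^{1/2-\delta}\alpha_w(N_2,CD)$ to $\alpha_W(L,D)$, which is likewise bounded in $\ell^2_{L,D}$.

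For \eqref{dual2} we instead place $g$ in $L^2$. For fixed $N_1,N_2,A$, this bounds the contribution by $D^{-1}$ times the $\ell^2$ sum over pairs of $\|\tilde P_L(P_{N_1}R_{I''}u\cdot P_{N_2}R_{I'}w)\|_{L^2}$, where $I''$ is $I$ or $I^*$. By orthogonality in $L$, the $L^4$ estimate and \eqref{morrey}, the $\ell^2_L$ norm of the total is
\[
\lesssim D^{-1}\sum_{N_1\le N_2\le A\le D}N_1^\delta A^{\frac12-\delta}N_2^\delta D^{\frac12-\delta}\lesssim1 .\qedhere
\]
\end{proof}

\section{Global solutions}\label{sec:global}

\subsection{Local existence}
We start from a standard local result for data that are smooth in $x$; compare \cite{LPS}.

\begin{lem}\label{lem:lwp}
Let $u_0\in\bigcap_kH^{k,0}$ be real. There are $T>0$ and a solution $u\in\bigcap_kC([-T,T];H^{k,0})$ of \eqref{CC} that conserves the $L^2$ norm. The time $T$ and the norms of $u,u_x$ in $L^4([-T,T];L^\infty)$ are controlled by $\|u_0\|_{H^{3,0}}$. Solutions in $C_tH^{1,0}$ with $u,u_x\in L^1_{\mathrm{loc}}L^\infty$ are unique.
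\end{lem}

\begin{proof}
The first kernel bound in Lemma~\ref{lem:lin} and $TT^*$ give $\|S(t)P_L\phi\|_{L^4L^\infty}\lesssim L^{3/4}\|\phi\|_{L^2}$. Truncate the data and the nonlinearity sharply to $|\xi|\le R$. The truncated equation is solved by contraction in $C_tL^2\cap L^4L^\infty$, and its solution is global by conservation of mass.

On $[-T,T]$ let $U=\|u\|_{L^4L^\infty}+\|u_x\|_{L^4L^\infty}$. Integration by parts, the Gagliardo--Nirenberg inequality in $x$, and the linear estimate give, uniformly in $R$,
\[
\|u\|_{L^\infty H^{k,0}}\lesssim_k e^{C_kT^{3/4}U}\|u_0\|_{H^{k,0}},\qquad U\lesssim\|u_0\|_{H^{2,0}}+T^{\frac34}U\|u\|_{L^\infty H^{3,0}}.
\]
For small $T$, a continuity argument yields bounds independent of $R$. The difference $w$ of the solutions $u,\tilde u$ with parameters $R<\tilde R$ satisfies
\[
\tfrac d{dt}\|w\|_{L^2}\lesssim(\|u_x\|_{L^\infty}+\|\tilde u_x\|_{L^\infty})\|w\|_{L^2}+R^{-2}\|u\|_{L^\infty}\|u\|_{H^{3,0}} .
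\]
So the approximations converge in $C_tL^2$, and by interpolation in each $C_tH^{k,0}$. The same inequality without its last term gives uniqueness.
\end{proof}

\subsection{Proof of global existence}
For a solution $u$ on $[-T,T]$, let $u^T$ be its continuous extension to $\R$ by free waves. Then $\mc Lu^T=\frac12\one_{[-T,T]}\partial_x(u^T)^2$.

Assume first that $u_0\in\bigcap_kH^{k,0}$ and $\|u_0\|_{Y^s}\le\epsilon_0$. Let $(-T^*,T^*)$ be the largest symmetric interval to which the solution of Lemma~\ref{lem:lwp} extends. Minkowski's inequality, \eqref{mod} and Lemma~\ref{lem:flux} give the crude bound
\[
\Big\|\int_0^tS(t-t')\partial_xG(t')\,dt'\Big\|_{Z^\rho}\lesssim\|G\|_{L^1H^{\rho+1,0}}+\|G\|_{L^2H^{\rho,0}}.
\]
Here the factor $\partial_x$ compensates for the low frequency weights, which are at most $L^{-1/2}$. Hence $\|u^T\|_{Z^\rho}$ is finite and continuous in $T\in[0,T^*)$.

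We apply Propositions~\ref{prop:high} and~\ref{prop:low} to the pair $(\frac12u^T,u^T)$. For $\rho\ge s$ they give
\[
\|u^T\|_{Z^\rho}\lesssim_\rho\|u_0\|_{Y^\rho}+\|u^T\|_{Z^s}\|u^T\|_{Z^{\rho-\kappa/8}} .
\]
For $\rho=s$ and small $\epsilon_0$, a continuity argument starting from \eqref{YZ} at $T=0$ shows that $\|u^T\|_{Z^s}\le C_1\|u_0\|_{Y^s}$. Increasing $\rho$ in steps of at most $\kappa/8$, we obtain
\begin{equation}\label{Zbound}
\|u^T\|_{Z^\rho}\lesssim_\rho\|u_0\|_{Y^\rho}\qquad(\rho\ge s),
\end{equation}
with no further restriction on $\epsilon_0$. The case $\rho=3$ and Lemma~\ref{lem:lwp} show that $T^*=\infty$. Returning to \eqref{high}, we also get the tail bound
\begin{equation}\label{tail}
\sum_{N>R}N^{2\rho}z_N(u^T)^2\lesssim_\rho\sum_{N>R}N^{2\rho}\|P_Nu_0\|_{L^2}^2+R^{-\frac\kappa4}\|u_0\|_{Y^\rho}^2\qquad(R\ge8).
\end{equation}

Next let $u,\tilde u$ be any two real solutions in the class
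\begin{equation}\label{class}
\sup_{T}\|u^T\|_{Z^s}\le C_1\epsilon_0 .
\end{equation}
Their difference solves \eqref{lineq} with coefficient $\frac12(u^T+\tilde u^T)$. Since $s>\frac34+5\kappa$, both sums in \eqref{high} are $O(N^{-\kappa/8}\epsilon_0\|u^T-\tilde u^T\|_{Z^0})$. Together with Proposition~\ref{prop:low}, this gives for small $\epsilon_0$
\begin{equation}\label{lip}
\|u^T-\tilde u^T\|_{Z^0}\lesssim\|u_0-\tilde u_0\|_{Y^0}.
\end{equation}
This proves uniqueness and the Lipschitz bound in (iii).

For general $u_0\in Y^\rho$ with $\|u_0\|_{Y^s}\le\epsilon_0$, the data $P_{\le R}u_0$ obey the same smallness condition and converge to $u_0$ in $Y^\rho$. By \eqref{tail} and \eqref{lip}, the corresponding functions $u^T$ are Cauchy in $Z^\rho$, uniformly in $T$. For admissible $(p,q)$, \eqref{str} and \eqref{fL} give
\[
\|f\|_{L^pL^q}\lesssim_p\sum_{N\geq 1}N^{\frac34+\kappa}z_N(f)\lesssim\|f\|_{Z^s}.
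\]
In particular the approximations converge in $L^4$, so the limit solves \eqref{CC}. It conserves mass and satisfies \eqref{Zbound}, \eqref{tail} and \eqref{class}. The space-time bounds and (i) follow, using \eqref{YZ}. Finally, \eqref{tail} and \eqref{lip}, applied along any sequence of data converging in $Y^\rho$, give the continuity in (iii).

\subsection{Proof of scattering}
By \eqref{Zbound} and \eqref{fL}, $\|P_{\le R}u^T\|_V$ is bounded uniformly in $T$ for each $R$. So $S(-t)P_{\le R}u(t)$ has finite $2$-variation on $\R$, and therefore converges in $L^2$ as $t\to\pm\infty$. By \eqref{tail},
\[
\sup_t\|(1-P_{\le R})u(t)\|_{H^{\rho,0}}\to0\qquad\text{as }R\to\infty .
\]
Hence $S(-t)u(t)$ has limits $u_\pm$ in $H^{\rho,0}$. They lie in $Y^\rho$ by (i) and Fatou's lemma, and conservation of mass gives $\|u_\pm\|_{L^2}=\|u_0\|_{L^2}$. This completes the proof of Theorem~\ref{thm:main}.\qed

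\appendix

\section{Examples of admissible data}\label{app}

Here we prove Theorem~\ref{thm:loc}. The weight in $\mc M$ is at most $|\xi|^{-1/2}$, which settles the case of $\dot H^{-1/2,0}$. For the other two cases we use
\[
\|\phi\|_{\mc M}\lesssim\|\phi\|_{L^2}+\sup_{c_0}\sum_{L\le1}\sum_{D\ge L}L^{-\delta}D^{\delta-\frac12}\|P_LR_{J_D}\phi\|_{L^2}.
\]

Suppose $\|\phi\|_{L^2}+\|y^2\partial_x\phi\|_{L^2}\le1$. For each $\xi$,
\[
\|\hat\phi\|_{L^\infty_\eta}\lesssim\|\hat\phi\|_{L^2_\eta}^{\frac34}\|\partial_\eta^2\hat\phi\|_{L^2_\eta}^{\frac14}.
\]
On the Fourier support of $P_LR_{J_D}\phi$, at fixed $\xi$, the variable $\eta$ ranges over an interval of length $O(LD)$. Hence $\|P_LR_{J_D}\phi\|_{L^2}\lesssim\min\{1,L^{1/4}D^{1/2}\}$. The sum over $D$ is then $O(L^{1/4-3\delta/2})$, which is summable since $\delta<\frac16$.

Suppose instead $\|\phi\|_{L^2}+\|\phi\|_{L^r}\le1$. By interpolation we may assume that $\vartheta=\frac1r-\frac12\in(\frac16,\frac13)$. The Hausdorff--Young inequality gives $\|P_LR_{J_D}\phi\|_{L^2}\lesssim(L^2D)^\vartheta$. The sum over $D$ is $O(L^{3\vartheta-1/2})$, which is again summable.

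In particular, data satisfying \eqref{HMdata} have $\|u_0\|_{Y^4}\lesssim\epsilon$. The approximations used in Section~\ref{sec:global} are then bounded in $L^\infty H^{3,0}$, so by Lemma~\ref{lem:lwp} our solution has $u,u_x\in L^4_{\mathrm{loc}}L^\infty$. The solution of \cite{HM} satisfies $\|u(t)\|_{L^\infty}+\|u_x(t)\|_{L^\infty}\lesssim|t|^{-1/2}$ on bounded time intervals \cite[Section 3]{HM}. The two coincide by the uniqueness statement of Lemma~\ref{lem:lwp}, and Theorem~\ref{thm:main} with $\rho=4$ gives the last assertion.\qed

\end{document}
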